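\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\i{\mathrm i}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\E{\mathrm E}
\def\P{\mathrm P}
\def\1{{\bf 1}}
\def\X{\mathfrak{X}}
\newcommand{\noi}{\noindent}

\begin{document}

\title{Partial sums of aggregated random-coefficient AR(1) processes:\\
four limits from one inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Philippe, Puplinskait\.e and Surgailis (2013)
on the four limit behaviors of partial sums of an aggregated random-coefficient AR(1)
process with infinitely divisible noise. The proof rests on an elementary pointwise bound
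for a block of a geometric series. With this bound, each finite-dimensional limit is a
single application of dominated convergence. The same bound gives tightness wherever the
theorem asserts convergence in $D[0,1]$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This note is concerned with the partial sums $S_n:=\sum_{t=1}^n\X(t)$ of the mixed
infinitely divisible (ID) moving average
\begin{equation}\label{mix}
\X(t)\ =\ \sum_{s\le t}\int_{(-1,1)}x^{t-s}M_s(\d x),\qquad t\in\Z .
\end{equation}
The $M_s$ are independent copies of an independently scattered random measure $M$ with
$\E\e^{\i yM(A)}=\e^{\Phi(A)V(y)}$, where $\Phi$ is the law of a r.v.\ $a\in(-1,1)$ and
\begin{equation}\label{V}
V(y)\ =\ \int_\R(\e^{\i yv}-1-\i yv)\,\pi(\d v)-\tfrac12\sigma^2y^2
\end{equation}
is the log-characteristic function of a centered ID r.v.\ $W$ of variance
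$\sigma_W^2=\sigma^2+\int v^2\pi(\d v)<\infty$. We assume throughout that
\begin{equation}\label{moment}
\E(1-|a|)^{-1}<\infty
\end{equation}
and that, for some $0<\epsilon<1$ and $\beta>0$, the restriction of $\Phi$ to
$(1-\epsilon,1)$ has the form
\begin{equation}\label{bcond}
\Phi(\d x)=\psi(x)(1-x)^\beta\,\d x,\qquad \psi\ \text{bounded},\qquad
\psi(1):=\lim_{x\to1}\psi(x)>0 .
\end{equation}

Processes of this kind are limits of sums of many independent AR(1) processes with a random
coefficient $a$. The Gaussian case goes back to Robinson (1978) and Granger (1980), and the
stable case to Puplinskait\.e and Surgailis (2010). Philippe, Puplinskait\.e and Surgailis
(2013), referred to below as PPS, obtained (\ref{mix}) by aggregating a triangular array.
Their Theorem 3.1 identifies the limit of the normalized partial sums as
\begin{description}
\itemsep -.04cm
\item[{\rm (i)}] fractional Brownian motion, if $\beta<1$ and $\sigma>0$;
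\item[{\rm (ii)}] an $\alpha$-stable process with dependent increments, if $\beta<1$,
$\sigma=0$ and the small jumps of $W$ have index $\alpha>1+\beta$;
\item[{\rm (iii)}] a $(1+\beta)$-stable L\'evy process, if $\beta<1$, $\sigma=0$ and that
index is less than $1+\beta$;
\item[{\rm (iv)}] Brownian motion, if $\beta>1$.
\end{description}

PPS treat the four cases separately. In each of them the log-characteristic function is split
into the contributions of $s\le0$ and $s\ge1$. Case (i) also uses a decomposition of $M$,
case (ii) uses the convergence theorem for L\'evy triplets and Hunt's interpolation theorem,
and case (iii) needs a further partition of the domain of integration.
Grahovac et al.\ (2019) extended these proofs to superpositions of Ornstein--Uhlenbeck
processes in continuous time. Grahovac and Miki\'c (2026) recently obtained
finite-dimensional limits for a much wider class of continuous-time mixed moving averages.
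They split the noise into three independent components and control the kernel by integral
bounds, for which see also Grahovac et al.\ (2026).

We prove the whole theorem, including its functional statements, from the inequality
\begin{equation}\label{key}
\sum_{t=1}^nx^{t-s}\ \le\ \frac1{1-x}\cdot\frac1{1+|s|/n},\qquad 0<x<1,\quad s\le0 .
\end{equation}
It gives up the exponential decay in $s$, but its right-hand side is a power of $1-x$ times
a function of $s/n$. It therefore keeps its form whether $1-x$ is measured on the scale
$n^{-1}$, as in (i) and (ii), on the scale $n^{-1/(1+\beta)}$, as in (iii), or on the scale
$1$, as in (iv). In every case it supplies an integrable majorant for all $s$ at once and
for any number of time points. The noise is never decomposed, and no interpolation or
convergence of triplets is needed. Section 2 contains the majorant and the required
properties of $V$. Section 3 states and proves the theorem.

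The use of characteristic functions, the choice of scales and the fourth cumulant in (iv)
are taken from PPS. Working directly with the growth of the L\'evy exponent is familiar from
related models, e.g.\ Talarczyk and Treszczotko (2019). Deducing tightness from a bound on
the characteristic function is also a known device, cf.\ Grahovac et al.\ (2019).
What we add is the majorant and the common argument that it allows.

We write $u_\pm:=\max(\pm u,0)$, $0^0:=1$, and $[u]$, $\lceil u\rceil$ for the lower and
upper integer parts. Constants $C$ may vary, but do not depend on $n$ or on the variables
of integration.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounds for the kernel and the L\'evy exponent}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

If $\sum_s\E g(s,a)^2<\infty$, the integral $M(g):=\sum_s\int g(s,x)M_s(\d x)$ exists in
mean square and
\begin{equation}\label{chf}
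\E\e^{\i M(g)}\ =\ \exp\Big\{\sum_{s\in\Z}\E V(g(s,a))\Big\};
\end{equation}
see Rajput and Rosi\'nski (1989). By (\ref{moment}), this applies to (\ref{mix}), and
$S_m=M(g_m)$ with
\begin{equation}\label{g}
g_m(s,x)\ :=\ \sum_{t=1}^mx^{t-s}\1(t\ge s)\ =\ \frac{x^{(1-s)_+}-x^{(m+1-s)_+}}{1-x}.
\end{equation}
On $(-\infty,1]\times(-1,1)$ define the measure $\mu(\d u,\d x):=\d u\,\Phi(\d x)$ and the
function
$$
\bar g(u,x)\ :=\ \begin{cases}
\dfrac1{(1-x)(1+u_-)},& x>1-\epsilon,\\[3mm]
(2/\epsilon)\,|x|^{u_-},& x\le1-\epsilon .
\end{cases}
$$

\begin{lemma}\label{major}
For all $n\ge1$, $0\le m\le n$, $u\le1$ and $|x|<1$,
\begin{equation}\label{gbound}
|g_m(\lceil nu\rceil,x)|\ \le\ n\wedge\bar g(u,x).
\end{equation}
Moreover,
\begin{equation}\label{Lp}
\int_{\{x\le1-\epsilon\}}\bar g^{\,p}\,\d\mu<\infty\quad(p\ge1),\qquad\qquad
\int\bar g^{\,p}\,\d\mu<\infty\quad(1<p<1+\beta).
\end{equation}
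\end{lemma}

\noi{\it Proof.} Put $s=\lceil nu\rceil$, so that $(1-s)_+\ge nu_-$. The sum in (\ref{g})
has at most $n$ terms, each of modulus at most 1. For $x\le1-\epsilon$, the closed form in
(\ref{g}) gives $|g_m|\le(2/\epsilon)|x|^{(1-s)_+}\le\bar g$.

Let $x>1-\epsilon$. Then $0\le g_m\le g_n\le1/(1-x)$, which suffices for $u\ge0$. If $u<0$,
then $g_n(s,x)$ is the sum of the $n$ smallest of the numbers $1,x,\dots,x^{n-s}$.
There are $n+1-s\ge n(1+u_-)$ of these numbers, and their total is less than $1/(1-x)$.
So $g_n(s,x)$ is at most the fraction $1/(1+u_-)$ of $1/(1-x)$. This proves (\ref{gbound}),
and also (\ref{key}).

The first part of (\ref{Lp}) follows from (\ref{moment}), since
$\int_{-\infty}^1|x|^{pu_-}\d u\le1+(1-|x|)^{-1}$. For the second, the integral over
$\{x>1-\epsilon\}$ is at most
$C\int_{-\infty}^1(1+u_-)^{-p}\d u\int_0^\epsilon z^{\beta-p}\d z<\infty$. \hfill$\Box$

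\medskip

When $1-x$ is rescaled, we integrate the majorant by the substitution $y=1/(w(1+u_-))$.
For any measurable $\rho\ge0$ it gives
\begin{equation}\label{subst}
\int_{-\infty}^1\d u\int_0^\infty\rho\Big(\frac1{w(1+u_-)}\Big)w^\beta\,\d w
\ =\ \Big(1+\frac1\beta\Big)\int_0^\infty\rho(y)\,\frac{\d y}{y^{2+\beta}} .
\end{equation}

We turn to $V$. For $1<\alpha<2$ let
$$
\omega(y;\alpha,c_1,c_2):=\frac{\Gamma(2-\alpha)}{1-\alpha}
\Big((c_1+c_2)\cos\frac{\pi\alpha}2-\i(c_1-c_2)\,{\rm sign}(y)\sin\frac{\pi\alpha}2\Big).
$$
We use the classical formula (Sato, 1999, Lemma 14.11)
\begin{equation}\label{stable}
\alpha\int_0^\infty(\e^{\i yv}-1-\i yv)\,\frac{\d v}{v^{1+\alpha}}
\ =\ -|y|^\alpha\omega(y;\alpha,1,0),\qquad y\in\R .
\end{equation}
It shows that $-|y|^\alpha\omega(y;\alpha,c_1,c_2)$ is the function (\ref{V}) for $\sigma=0$
and the L\'evy measure with right tail $c_1v^{-\alpha}$ and left tail $c_2v^{-\alpha}$.
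Denote the tails of $\pi$ by $\Pi^+(v):=\pi((v,\infty))$ and $\Pi^-(v):=\pi((-\infty,-v])$.
The condition on the small jumps in case (ii) is
\begin{equation}\label{limPi}
\lim_{v\downarrow0}v^\alpha\Pi^\pm(v)=c^\pm,\qquad c^\pm\ge0,\quad c^++c^->0 .
\end{equation}
Put $U_\alpha(y):=-|y|^\alpha\omega(y;\alpha,c^+,c^-)$ for $1<\alpha<2$, and
$U_2(y):=-\sigma^2y^2/2$.

\begin{lemma}\label{Vlem}
Let either $\alpha=2$, or else $1<\alpha<2$, $\sigma=0$ and (\ref{limPi}) hold. Then
$|V(y)|\le C|y|^\alpha$ on $\R$, and $\lambda_n^{-\alpha}V(\lambda_ny_n)\to U_\alpha(y)$
whenever $\lambda_n\to\infty$ and $y_n\to y$.
\end{lemma}

\noi{\it Proof.} Since $V(-y)=\overline{V(y)}$, and likewise for $U_\alpha$, it is enough to
show that $y^{-\alpha}V(y)$ is bounded for $y>0$ and tends to $U_\alpha(1)$ as $y\to\infty$.
For $\alpha=2$ this follows by dominated convergence from (\ref{V}) and
\begin{equation}\label{exp}
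|\e^{\i t}-1-\i t|\ \le\ 2(t^2\wedge|t|).
\end{equation}
For $\alpha<2$, integration by parts and a change of scale give
$$
y^{-\alpha}V(y)\ =\ \sum_\pm\int_0^\infty\frac{\pm\i(\e^{\pm\i v}-1)}{v^\alpha}\,
\Big[(v/y)^\alpha\,\Pi^\pm(v/y)\Big]\,\d v .
$$
The fraction is integrable. The bracket is bounded, by (\ref{limPi}) and
$\Pi^\pm(v)\le\sigma_W^2v^{-2}$, and it tends to $c^\pm$. With $c^\pm$ in place of the
bracket we have the same formula for the tails $c^\pm v^{-\alpha}$, whose value is
$U_\alpha(1)$. \hfill$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Limits of the partial sums}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $1+\beta<\alpha\le2$, the process of Puplinskait\.e and Surgailis (2010) is
\begin{equation}\label{Lambda}
\Lambda_{\alpha,\beta}(\tau):=\int_{(0,\infty)\times\R}F_\tau(u,w)\,N(\d w,\d u),\qquad
F_\tau(u,w):=\e^{-wu_-}-\e^{-w(\tau-u)_+},
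\end{equation}
where $N$ is an independently scattered $\alpha$-stable random measure with
$$
\log\E\e^{\i yN(A)}=U_\alpha(y)\,\psi(1)\int_Aw^{\beta-\alpha}\,\d w\,\d u .
$$
The arrows $\to_{\rm fdd}$ and $\to_{D[0,1]}$ stand for convergence of finite-dimensional
distributions and for weak convergence in the Skorohod $J_1$ topology.

\begin{thm}[PPS, Theorem 3.1]\label{sums}
Let $\{\X(t)\}$ be given by (\ref{mix})--(\ref{V}), and assume
(\ref{moment})--(\ref{bcond}).

\medskip
\noi (i) If $0<\beta<1$ and $\sigma>0$, then
$$
n^{-(1-\beta/2)}S_{[n\tau]}\ \to_{D[0,1]}\ B_H(\tau),
$$
a fractional Brownian motion with $H=1-\beta/2$ and
$\E B_H^2(\tau)=\sigma^2\psi(1)\Gamma(\beta-2)\tau^{2H}$.

\medskip
\noi (ii) If $0<\beta<1$, $\sigma=0$ and (\ref{limPi}) holds with $1+\beta<\alpha<2$, then
$$
n^{-(1-\beta/\alpha)}S_{[n\tau]}\ \to_{D[0,1]}\ \Lambda_{\alpha,\beta}(\tau).
$$

\noi (iii) If $0<\beta<1$, $\sigma=0$, $\pi\ne0$ and $\int|v|^{1+\beta}\pi(\d v)<\infty$, then
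$$
n^{-1/(1+\beta)}S_{[n\tau]}\ \to_{\rm fdd}\ L_{1+\beta}(\tau),
$$
the $(1+\beta)$-stable L\'evy process with
$\log\E\e^{\i\theta L_{1+\beta}(\tau)}=\tau\Psi(\theta)$, where
\begin{equation}\label{Psi}
\Psi(\theta):=\psi(1)\int_0^\infty V(\theta y)\,\frac{\d y}{y^{2+\beta}}
=-\psi(1)|\theta|^{1+\beta}\omega(\theta;1+\beta,\pi_\beta^+,\pi_\beta^-)
\end{equation}
and $\pi_\beta^\pm:=(1+\beta)^{-1}\int v_\pm^{1+\beta}\pi(\d v)$.

\medskip
\noi (iv) If $\beta>1$, then
$$
n^{-1/2}S_{[n\tau]}\ \to_{\rm fdd}\ \sigma_\Phi B(\tau),\qquad
\sigma_\Phi^2:=\sigma_W^2\,\E(1-a)^{-2},
$$
with $B$ a standard Brownian motion. If also $\beta>2$ and
$\pi_4:=\int v^4\pi(\d v)<\infty$, the convergence holds in $D[0,1]$.
\end{thm}

\begin{rem}{\rm
In (iii), PPS assume $\int|v|^\alpha\pi(\d v)<\infty$ for some $0<\alpha<1+\beta$. This
implies our condition, because $|v|^{1+\beta}\le|v|^\alpha+v^2$. We have also corrected two
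constants in the arXiv version of PPS. There $\sigma_\Phi^2$ carries an extra factor 2, and
$\pi_\beta^+$ and $\pi_\beta^-$ are interchanged in the last expression of (\ref{Psi}).
The values above are derived in the proof.}
\end{rem}

We use the usual tightness criterion in the following form. For partial sums of a
stationary sequence, the processes $n^{-H}S_{[n\tau]}$ are tight in $D[0,1]$, with
continuous limit points, if
\begin{equation}\label{tight}
\P(|S_n|\ge\lambda n^H)\le C\lambda^{-p}\quad(n\ge1,\ \lambda>0)
\qquad\text{for some }\ p>1/H .
\end{equation}
Indeed, by Billingsley (1968, Thm.\ 12.2), (\ref{tight}) implies the same bound for
$\max_{k\le n}|S_k|$. For $n\ge1/\delta$, the $\delta$-modulus of continuity of
$n^{-H}S_{[n\tau]}$ then exceeds $\eta$ with probability at most $C\eta^{-p}\delta^{pH-1}$,
and Billingsley (1968, Thm.\ 15.5) applies.

\bigskip

\noi{\it Proof of Theorem \ref{sums}.} Let $n^H$ be the normalization in the case at hand.
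Fix $\theta_1,\dots,\theta_r\in\R$ and $\tau_1,\dots,\tau_r\in[0,1]$. (In (iii) and (iv),
times in $[0,T]$ with $T$ an integer are reached by replacing $n$ with $Tn$, as the limits
are $H$-self-similar.) Put
$$
\Theta:=\sum_j|\theta_j|,\qquad h(u):=\sum_j\theta_j\1(0<u\le\tau_j),\qquad
G_n(u,x):=\sum_j\theta_j\,g_{[n\tau_j]}(\lceil nu\rceil,x).
$$
By (\ref{chf}) and (\ref{gbound}),
$\E\exp\{\i n^{-H}\sum_j\theta_jS_{[n\tau_j]}\}=\e^{J_n}$, where
\begin{equation}\label{Jn}
J_n=n\int V(n^{-H}G_n)\,\d\mu,\qquad\qquad|G_n|\le\Theta\,(n\wedge\bar g).
\end{equation}

We measure $1-x$ on the scale $1/b_n$, with $b_n:=n$ in (i)--(ii), $b_n:=n^{1/(1+\beta)}$
in (iii), and $b_n:=1$ in (iv). For $0<w<2b_n$, formula (\ref{g}) gives
$$
K_n(u,w):=\frac1{b_n}\,G_n\Big(u,1-\frac w{b_n}\Big)
=\frac1w\sum_j\theta_j\Big\{\Big(1-\frac w{b_n}\Big)^{(1-\lceil nu\rceil)_+}
-\Big(1-\frac w{b_n}\Big)^{([n\tau_j]+1-\lceil nu\rceil)_+}\Big\}.
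$$
The two exponents are $nu_-+O(1)$ and $n(\tau_j-u)_++O(1)$, and they vanish for $u>0$ and
$u>\tau_j$, respectively. Hence, for fixed $w$ and $u\notin\{0,\tau_1,\dots,\tau_r\}$,
\begin{equation}\label{Klim}
K_n(u,w)\ \to\ \begin{cases}
w^{-1}\sum_j\theta_jF_{\tau_j}(u,w)&\text{in (i)--(ii), where }b_n=n,\\[1mm]
w^{-1}h(u)&\text{in (iii)--(iv), where }b_n=o(n).
\end{cases}
\end{equation}

In (i)--(iii), write $J_n=J_n^-+J_n^+$ for the parts of the integral over $x\le1-\epsilon$
and $x>1-\epsilon$. If $|V(y)|\le C|y|^p$ with $p\ge1$, then (\ref{Jn}) and (\ref{Lp}) give
\begin{equation}\label{Jminus}
|J_n^-|\ \le\ C\,\Theta^p\,n^{1-pH}.
\end{equation}
With $p=2$ this shows $J_n^-\to0$, since $H>1/2$. In $J_n^+$ we substitute $x=1-w/b_n$:
\begin{equation}\label{Jplus}
J_n^+=\int_{-\infty}^1\d u\int_0^{\epsilon b_n}\frac n{b_n^{1+\beta}}\,
V\Big(\frac{b_n}{n^H}K_n\Big)\,\psi\Big(1-\frac w{b_n}\Big)\,w^\beta\,\d w,\qquad
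|K_n|\le\Theta\Big(\frac n{b_n}\wedge\frac1{w(1+u_-)}\Big).
\end{equation}

\medskip

\noi Proof of (i) and (ii). In case (i) set $\alpha=2$, so that $H=1-\beta/\alpha$ in both
cases. The factor of $\psi\,w^\beta$ in (\ref{Jplus}) is $n^{-\beta}V(n^{\beta/\alpha}K_n)$.
By Lemma \ref{Vlem} its modulus is at most
$$
C\,\Theta^\alpha\Big(1\wedge\frac1{w(1+u_-)}\Big)^\alpha .
$$
This is integrable against $w^\beta\d w\,\d u$ by (\ref{subst}), because
$\int_0^\infty(1\wedge y)^\alpha y^{-2-\beta}\d y<\infty$ for $\alpha>1+\beta$.
Dominated convergence, (\ref{Klim}) and Lemma \ref{Vlem} yield
$$
J_n\ \to\ \psi(1)\int_\R\d u\int_0^\infty U_\alpha\Big(\sum_j\theta_jF_{\tau_j}(u,w)\Big)
w^{\beta-\alpha}\,\d w\ =\ \log\E\exp\Big\{\i\sum_j\theta_j\Lambda_{\alpha,\beta}(\tau_j)\Big\}.
$$
For $\alpha=2$ the limit process is centered Gaussian. Its increments are stationary, since
$F_{\tau+t}(u,w)-F_\tau(u,w)=F_t(u-\tau,w)$. As $\int_\R F_t^2\,\d u=(\e^{-wt}-1+wt)/w$, their
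variance is
$$
\sigma^2\psi(1)\int_0^\infty(\e^{-wt}-1+wt)\,w^{\beta-3}\,\d w
\ =\ \sigma^2\psi(1)\Gamma(\beta-2)\,t^{2-\beta}.
$$
Thus $\Lambda_{2,\beta}$ is the process $B_H$ of (i).

For tightness take $r=1$, $\tau_1=1$, $\theta_1=\theta$, and note that
$\alpha H=\alpha-\beta>1$. The majorant above and (\ref{Jminus}) with $p=\alpha$ show that
$|J_n|\le C|\theta|^\alpha$ for all $n$ and $\theta$. Since ${\rm Re}\,J_n\le0$, the variable
$Z:=n^{-H}S_n$ satisfies $|1-\E\e^{\i\theta Z}|\le C|\theta|^\alpha$. Therefore
$$
\P(|Z|\ge\lambda)\ \le\ 2\,\E\Big[1-\frac{\sin(2Z/\lambda)}{2Z/\lambda}\Big]
\ =\ \frac\lambda2\int_{-2/\lambda}^{2/\lambda}(1-\E\e^{\i\theta Z})\,\d\theta
\ \le\ C\lambda^{-\alpha},
$$
which is (\ref{tight}) with $p=\alpha$.

\medskip

\noi Proof of (iii). Now the factor of $\psi\,w^\beta$ in (\ref{Jplus}) is just $V(K_n)$.
By (\ref{exp}), $|V(y)|\le\rho(|y|)$ for the nondecreasing function
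$\rho(y):=2\int(|yv|^2\wedge|yv|)\,\pi(\d v)$, $y\ge0$. So
$$
|V(K_n)|\ \le\ \rho\Big(\frac\Theta{w(1+u_-)}\Big).
$$
This is integrable against $w^\beta\d w\,\d u$ by (\ref{subst}), because
$$
\int_0^\infty\rho(\Theta y)\,\frac{\d y}{y^{2+\beta}}
\ =\ \frac{2\,\Theta^{1+\beta}}{\beta(1-\beta)}\int_\R|v|^{1+\beta}\pi(\d v)\ <\ \infty .
$$
Dominated convergence, (\ref{Klim}) and the continuity of $V$ yield
$$
J_n\ \to\ \psi(1)\int_0^1\d u\int_0^\infty V\Big(\frac{h(u)}w\Big)w^\beta\,\d w
\ =\ \int_0^1\Psi(h(u))\,\d u .
$$
The last integral is $\log\E\exp\{\i\sum_j\theta_jL_{1+\beta}(\tau_j)\}$. The second equality
in (\ref{Psi}) follows on inserting (\ref{V}), interchanging the integrals, and applying
(\ref{stable}) with index $1+\beta$.

\medskip

\noi Proof of (iv). We work directly with (\ref{Jn}). We have
$n|V(n^{-1/2}G_n)|\le C\Theta^2\bar g^{\,2}$, which is $\mu$-integrable by (\ref{Lp}) since
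$\beta>1$. By (\ref{Klim}), $G_n(u,x)\to h(u)/(1-x)$ for $\mu$-almost all $(u,x)$, and
$V(y)=-\sigma_W^2y^2/2+o(y^2)$ as $y\to0$. Dominated convergence yields
$$
J_n\ \to\ -\frac{\sigma_W^2}2\,\E(1-a)^{-2}\int_0^1h(u)^2\,\d u
\ =\ \log\E\exp\Big\{\i\sigma_\Phi\sum_j\theta_jB(\tau_j)\Big\}.
$$
Finally, let $\beta>2$ and $\pi_4<\infty$. We read the second and fourth cumulants of $S_n$
from (\ref{chf}). By (\ref{gbound}), $g_n^2\le\bar g^{\,2}$ and $g_n^4\le n\bar g^{\,3}$ at
$s=\lceil nu\rceil$, so
$$
\E S_n^4\ =\ 3\Big(\sigma_W^2\sum_s\E g_n^2(s,a)\Big)^2+\pi_4\sum_s\E g_n^4(s,a)
\ \le\ Cn^2\Big\{\Big(\int\bar g^{\,2}\d\mu\Big)^2+\int\bar g^{\,3}\d\mu\Big\}.
$$
Both integrals are finite by (\ref{Lp}). Markov's inequality gives (\ref{tight}) with $p=4$,
and the proof is complete. \hfill$\Box$

\section*{References}
\small
\begin{description}
\itemsep -.04cm

\item{\sc Billingsley, P.} (1968). {\em Convergence of Probability Measures.}
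Wiley, New York.

\item{\sc Grahovac, D., Kevei, P. and Mihal\v{c}i\'c, D.} (2026).
Marcinkiewicz--Zygmund-type SLLN for mixed moving average processes.
Preprint, arXiv:2601.14748.

\item{\sc Grahovac, D., Leonenko, N.N. and Taqqu, M.S.} (2019). Limit theorems, scaling of
moments and intermittency for integrated finite variance supOU processes.
{\em Stoch. Proc. Appl.} {\bf 129}, 5113--5150.

\item{\sc Grahovac, D. and Miki\'c, M.} (2026). Limit theorems for integrated mixed moving
average processes. Preprint, arXiv:2612.07117.

\item{\sc Granger, C.W.J.} (1980). Long memory relationships and the aggregation of dynamic
models. {\em J. Econometrics} {\bf 14}, 227--238.

\item{\sc Philippe, A., Puplinskait\.e, D. and Surgailis, D.} (2013). Contemporaneous
aggregation of triangular array of random-coefficient AR(1) processes. arXiv:1302.4815.
Published in {\em J. Time Ser. Anal.} {\bf 35} (2014).

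\item{\sc Puplinskait\.e, D. and Surgailis, D.} (2010). Aggregation of a random-coefficient
AR(1) process with infinite variance and idiosyncratic innovations.
{\em Adv. Appl. Probab.} {\bf 42}, 509--527.

\item{\sc Rajput, B.S. and Rosi\'nski, J.} (1989). Spectral representations of infinitely
divisible processes. {\em Probab. Th. Rel. Fields} {\bf 82}, 451--487.

\item{\sc Robinson, P.} (1978). Statistical inference for a random coefficient
autoregressive model. {\em Scand. J. Statist.} {\bf 5}, 163--168.

\item{\sc Sato, K.-I.} (1999). {\em L\'evy Processes and Infinitely Divisible
Distributions.} Cambridge Univ. Press, Cambridge.

\item{\sc Talarczyk, A. and Treszczotko, {\L}.} (2019). Limit theorems for integrated trawl
processes with symmetric L\'evy bases. arXiv:1907.00446.

\end{description}

\end{document}
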